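\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{Def}[thm]{Definition}

\newcommand{\mS}{\mathbb{S}}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\rT}{\mathbf{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}

\title[Spanning surfaces in random 2-complexes]{A sharp threshold for spanning surfaces in random 2-complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Luria and Tessler showed that the random 2-complex on $n$ vertices acquires a spanning sphere when the probability of each triangle reaches $p_c=\sqrt{27e/(256n)}$. We prove that $p_c$ is the sharp threshold for every closed surface, orientable or not, even when the genus grows with $n$, provided that it is $o(n)$. In fact these surfaces appear together. For each $\eps>0$ there is $\theta>0$ such that, with high probability, no surface of Euler genus at most $\theta n$ has a spanning copy at density $(1-\eps)p_c$, and all of them have one at density $(1+\eps)p_c$.
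\end{abstract}

\maketitle

\section{Introduction}

A Hamilton cycle of a graph is a subcomplex which is homeomorphic to the circle and contains every vertex. In dimension two the circle can be replaced by any closed surface, and the random graph by the complex $Y(n,p)$ of Linial and Meshulam~\cite{LM}, in which each triple of $[n]=\{1,\ldots,n\}$ is a triangle independently with probability $p$. Luria and Tessler~\cite{LT} proved that a spanning \emph{sphere} appears in $Y(n,p)$ at the sharp threshold
\begin{equation}\label{eq:pc}
p_c=\sqrt{\frac{e}{\la n}},\qquad\text{where }\la=\frac{256}{27}
\end{equation}
is the growth rate of planar triangulations. Here we solve the same problem for the other surfaces.

A \emph{surface} is a connected compact 2-manifold, without boundary unless we say otherwise. Its \emph{Euler genus} is $g=2-\chi$, where $\chi$ is the Euler characteristic. A \emph{triangulation} of a surface $\mS$ is a simplicial complex homeomorphic to $\mS$, so loops and multiple edges are excluded. It is \emph{spanning} if its vertex set is $[n]$.

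We show that for every $\eps>0$ there exists $\theta>0$ for which the following statements hold with probability tending to~1.
\begin{itemize}
\item If $p\leq(1-\eps)p_c$, then $Y(n,p)$ contains no spanning triangulation of any surface of Euler genus at most $\theta n$ (Theorem~\ref{thm:below}).
\item If $p\geq(1+\eps)p_c$, then $Y(n,p)$ contains a spanning triangulation of \emph{every} surface of Euler genus at most $\theta n$ (Theorem~\ref{thm:above}).
\end{itemize}
Thus $p_c$ is the sharp threshold for the torus, for the projective plane, and for any sequence of surfaces of Euler genus $o(n)$. Since $\theta$ depends on $\eps$, our results do not give the exact threshold when $g/n$ stays bounded away from~0.

A triangulation with $n$ vertices has $2(n+g-2)$ triangles, so near $p_c$ the genus costs a factor of about $n^{-g}$ in probability. When $g$ is much larger than $n/\log n$, no family of $e^{O(n)}$ isomorphism types can make up for this factor. It has to be recovered from the number of ways of arranging the handles. Both theorems therefore rest on a description of triangulations by a small map, which carries the topology, together with planar pieces, which carry almost all the vertices. This is in the spirit of the kernels of Wright~\cite{Wr} and the schemes of Chapuy, Marcus and Schaeffer~\cite{CMS}. Below the threshold we extract such a scheme from an arbitrary triangulation. Above it we start from a random scheme with good expansion, which ensures that a small subcomplex with much topology has a long boundary. We then conclude by the fragmentation method of~\cite{ALWZ,FKNP,KNP}, in the planted form given in~\cite{MNSZ}.

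To our knowledge, the sphere was the only surface for which the sharp threshold had been determined. The proof in~\cite{LT} is a second moment calculation over all triangulations of the sphere, and it involves a detailed study of the embeddings of planar graphs. We use two of its ideas: holes are closed by cones, and each edge on the boundary of an overlap should contribute a factor $n^{-1/6}$. Earlier, Parczyk and Person~\cite{PP} had embedded spanning spheres of bounded degree when $p\sqrt n\to\infty$, and Gundert and Wagner~\cite{GW} had shown that subdivisions of a large fixed complete complex appear at density of order $n^{-1/2}$. Spanning copies of a fixed surface under minimum degree conditions are studied in~\cite{GHMN,ALLR}. For random graphs, the question of passing from planar triangulations to other surfaces is raised by Vakhrushev and Zhukovskii~\cite{VZ}.

Section~\ref{sec:def} fixes the vocabulary and gives an inequality for subcomplexes. In Section~\ref{sec:enum} we bound the number of triangulations uniformly in the genus, deduce Theorem~\ref{thm:below}, and bound the number of ways of completing a set of triangles. In Section~\ref{sec:model} we construct a random triangulation of a given surface and study its subcomplexes. Theorem~\ref{thm:above} is proved in Section~\ref{sec:threshold}. The expanding schemes are constructed in the Appendix.

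\section{Definitions and notations}\label{sec:def}

We write $(n)_v=n!/(n-v)!$ and use the bounds $(n)_v\geq(n/e)^v$ and $\sum_{i\leq r}\binom Ni\leq(eN/r)^r$ for $0<r\leq N$. We set $0^0=1$.

\medskip\noindent\textbf{Surfaces and maps.}
We refer to~\cite{MT} for graphs on surfaces. There are at most two surfaces of each Euler genus. Homology is taken modulo~2. If $\mS$ has Euler genus $g$, then $H_1(\mS)$ has dimension $g$ and its intersection form is non-degenerate. The Euler genus of a surface with boundary is that of the surface obtained by filling its holes with discs. It is also the rank of its intersection form.

A \emph{map} is a graph embedded in a surface so that all faces are discs, considered up to homeomorphism. A \emph{flag} is an end of an edge together with a side of this edge. A map is \emph{rooted} if a flag is distinguished. An isomorphism of maps is determined by the image of one flag.

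\medskip\noindent\textbf{Triangulations and blocks.}
We identify a triangulation, and also $Y(n,p)$, with its set of triangles. A triangulation of Euler genus $g$ with $n$ vertices has $3(n+g-2)$ edges and $F=2(n+g-2)$ triangles.

A \emph{$k$-block} is a simplicial triangulation of a triangle having three labelled corners, $k$ inner vertices and no other vertex. It has $2k+1$ triangles and $3k+3$ edges. Tutte~\cite{Tu} showed that the number of $k$-blocks is
\[
a_k=\frac{2\,(4k+1)!}{(k+1)!\,(3k+2)!}.
\]
This sequence is non-decreasing, $a_k\leq\la^k$, and $a_k^{1/k}\to\la$. For $k\geq 1$ it also counts the rooted triangulations of the sphere with $k+3$ vertices.

\medskip\noindent\textbf{Cutting and closing.}
Let $X$ be a set of edges of a triangulation $T$. To \emph{cut} $T$ along $X$ is to take its triangles apart and glue them back only along the edges outside $X$. The connected components of the result are the \emph{pieces}.

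We call $X$ \emph{proper} if no connected component of the graph $X$ is a single edge. In that case each edge of $X$ has an endpoint of degree at least 2 in $X$, and its two copies are attached to different copies of this endpoint. So the pieces are simplicial complexes, and their boundary circles have length at least~3. The \emph{closure} of a piece is the triangulation obtained by coning each boundary circle from a new vertex.

\medskip\noindent\textbf{Subcomplexes.}
Let $J$ be a set of triangles, viewed as a complex. Its \emph{boundary edges} are those which lie in exactly one triangle of $J$, and its \emph{boundary vertices} are their endpoints. Whenever a set $J$ is under discussion, we write
\[
f,\quad v,\quad b,\quad c
\]
for its numbers of triangles, vertices, boundary edges and connected components. If $J$ is contained in a triangulation $T$ of $\mS$, we also write $\rho$ for the dimension of the image of $H_1(J)$ in $H_1(\mS)$.

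In that case the boundary edges form a graph with even degrees. Hence they form a proper set, and there are at most $b$ boundary vertices. We cut $T$ along these edges and call \emph{outer} the pieces made of triangles of $T\setminus J$.

\begin{lemma}\label{lem:euler}
If $\emptyset\neq J\subsetneq T$, then
\begin{equation}\label{eq:euler}
f/2-v+2c\leq\rho-b/6.
\end{equation}
Moreover $f/2\leq v+g$ for every $J\subseteq T$.
\end{lemma}

\begin{proof}
Let $\beta=\dim H_1(J)$ and let $\kappa$ be the number of outer pieces. Since $J$ has $(3f+b)/2$ edges and $H_2(J)=0$, we have $v-f/2-b/2=c-\beta$. The outer pieces form a basis of $H_2(T,J)$, so the exact sequence of the pair $(T,J)$ gives $\beta=\rho+\kappa-1$.

The outer pieces have at most $b/3$ boundary circles in total, and each circle joins one outer piece to one component of $J$. The resulting bipartite graph is connected because $\mS$ is. Thus $c+\kappa-1\leq b/3$, and
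\[
f/2-v+2c=\beta+c-b/2\leq\rho-b/6.
\]
The last claim follows from $\rho\leq g$, the cases $J=\emptyset$ and $J=T$ being immediate.
\end{proof}

\section{Enumeration of triangulations}\label{sec:enum}

\subsection{Counting triangulations of arbitrary genus}
We need a bound which is uniform in the genus and has the correct growth rate when the genus is sublinear. For orientable triangulations in which loops and multiple edges are allowed, the growth rate is known at all genera~\cite{BL}. In the simplicial case the following estimate will be enough.

\begin{prop}\label{prop:count}
For every $\eta>0$ there is $C$ such that each surface of Euler genus $g$ has at most $(\la e^\eta)^n(Cg)^g$ rooted triangulations with $n$ vertices.
\end{prop}

The proof uses two lemmas. The first is a crude bound obtained from the tree--cotree decomposition~\cite{Ep}.

\begin{lemma}\label{lem:maps}
A surface of Euler genus $g$ carries at most $25^E(2g)^g$ rooted maps with $E$ edges.
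\end{lemma}

\begin{proof}
Choose a spanning tree, and a spanning tree of the dual map which does not cross it. Call \emph{chords} the edges crossed by the second tree. By Euler's formula, $g$ edges are neither tree edges nor chords. Together with the first tree they form a map with one face, in which the chords are drawn without crossings.

Turn around the first tree, starting at the root, and write a word of length $2E$ on five letters. The letters stand for the first and second sides of a tree edge, an end of one of the $g$ leftover edges, and the first and second ends of a chord along the contour of the unique face. The map is determined by this word, the pairing of the $2g$ leftover ends, and the set of leftover edges which are twisted. Finally, $(2g-1)!!\leq g^g$.
\end{proof}

The second lemma is an embedded version of the planarization theorem of Djidjev and Venkatesan~\cite{DV} (see also~\cite{Ep}). We prove it in the form that we need.

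\begin{lemma}\label{lem:planarize}
Let $T$ be a triangulation of Euler genus $g$ with $E$ edges, and let $k\geq1$ be an integer. There is a proper set $X$ of at most $E/k+6kg$ edges such that all the pieces obtained by cutting along $X$ have Euler genus~0.
\end{lemma}

\begin{proof}
Take a breadth-first search tree of the dual graph, which is cubic. For some residue $r$ modulo $k$, at most $E/k$ dual edges join a level $i\equiv r$ to the level $i+1$. Delete them. This divides the dual graph into \emph{slabs} of at most $k$ consecutive levels.

Order all the non-tree edges of the original dual graph by the level of their deeper endpoint. Select an edge if the homology class of its fundamental cycle is not spanned by the classes of the previous ones. At most $g$ edges are selected. The fundamental cycle of a selected edge has at most $2k$ vertices in the deepest slab that it meets. Delete the at most $6k$ edges incident with these vertices.

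Let $Z,Z'$ be cycles of the remaining graph which lie in the same slab, possibly with $Z=Z'$. The cycle $Z'$ is homologous to a sum of selected fundamental cycles, none of which goes deeper than this slab. The cycle $Z$ is disjoint from all of them, so the intersection number of $Z$ and $Z'$ is zero.

Now cut $T$ along the edges dual to the deleted ones. Each piece corresponds to a component of the remaining graph, and its first homology is generated by the cycles of that component. So each piece has Euler genus~0. To make the set proper, remove from it the components which are single edges. This only closes up boundary circles of length~2, and does not change the genus of the pieces.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
The case $g=0$ follows from Tutte's formula, so let $g\geq1$. Let $k$ be an integer to be chosen, and put $t=3(n+g)/k+6kg$. Cut a triangulation $T$ along a set $X$ given by Lemma~\ref{lem:planarize}. Then $0<|X|\leq t$. The closures of the pieces are spheres. We root them arbitrarily and mark their cone vertices. Altogether they have at most $n+3t$ vertices and at most $t$ marks, and each of them has a mark.

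For each rooted marked sphere which can arise, fix in advance a \emph{star} in the corresponding piece. This consists of an interior point, arcs from this point to one vertex of each boundary circle, and a flag at the central point. The arcs are disjoint except at the centre, and may cross edges of $T$. Cutting a piece along its star leaves a disc. Hence $X$ and the stars form a map with at most $2t$ edges, which we call the \emph{scheme} of $T$. We mark the chosen flags of the stars and root the scheme at one of them.

The triangulation $T$ is determined by its marked scheme and by the list of its marked spheres, taken in a canonical order of the marked flags. Indeed, each marked flag tells how the corresponding disc is glued into a face of the scheme.

By Lemma~\ref{lem:maps}, there are at most $\sum_{E\leq 2t}2^{4E}25^E(2g)^g\leq2\cdot400^{2t}(2g)^g$ marked schemes. To count the lists, put $x=e^{-\eta/3}/\la$ and choose $y\in(0,1)$ so small that
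\[
\sum_{j\geq1}a_j\,x^{j+3}\left((1+y)^{j+3}-1\right)\leq\frac12.
\]
With weight $x$ per vertex and $y$ per mark, the non-empty lists have total weight at most~1. So at most $x^{-n-3t}y^{-t}$ lists can occur.

Since $T$ has at most $12(n+g)$ rootings, the number of rooted triangulations is at most
\[
24(n+g)\,(\la e^{\eta/3})^n\,D^{t}\,(2g)^g,\qquad\text{where }D=400^2x^{-3}y^{-1}.
\]
The constant $D$ depends only on $\eta$. It remains to choose $k$ so that $D^{3/k}\leq e^{\eta/3}$.
\end{proof}

We can now treat the densities below $p_c$.

\begin{thm}\label{thm:below}
For every $\eps\in(0,1)$ there is $\theta>0$ such that the following holds. If $p\leq(1-\eps)p_c$, then the probability that $Y(n,p)$ contains a spanning triangulation of some surface of Euler genus at most $\theta n$ is $O(e^{-\eps n/2})$.
\end{thm}

\begin{proof}
We may assume $p=(1-\eps)p_c$. Apply Proposition~\ref{prop:count} with $\eta=\eps$, and let $\theta=1/C$. If $g\leq\theta n$, then $Cgp^2\leq1$. For a surface of Euler genus $g$, the expected number of spanning triangulations in $Y(n,p)$ is therefore at most
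\[
n!\,(\la e^\eps)^n(Cg)^g\,p^{2n+2g-4}\leq en\,p^{-4}\left((1-\eps)^2e^\eps\right)^n=O(n^3e^{-\eps n}).
\]
There are $O(n)$ surfaces to consider.
\end{proof}

\subsection{Counting completions}
The next bound will be applied to large overlaps between two triangulations.

\begin{lemma}\label{lem:completions}
For all $\eta\in(0,1)$ and $\Delta\geq 1$ there is $C$ with the following property. Let $\mS$ have Euler genus $g\leq n$, and let $J$ be a non-empty set of triples of $[n]$ with each vertex in at most $\Delta$ triples. Then the number of spanning triangulations of $\mS$ containing $J$ is at most
\[
(n-v)!\;\la^{n-v}\,e^{\eta n}\,C^{g+b}\,n^{g+v-f/2-b/6}.
\]
\end{lemma}

\begin{proof}
If $J$ is itself a spanning triangulation of $\mS$, the exponent of $n$ equals 2 and the bound holds. Otherwise consider a spanning triangulation $T\supsetneq J$. Suppose that it has $\kappa$ outer pieces, of Euler genera $g_1,\ldots,g_\kappa$, with $m$ boundary circles in total. Then $\kappa\leq m\leq b/3$. Also $\sum g_i\leq g$, because the pieces have disjoint interiors in $\mS$.

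The outer pieces have $n-v$ interior vertices, $b$ boundary edges and $F-f$ triangles. Computing their Euler characteristic in two ways gives
\[
2\kappa-m-\sum g_i=n-v+b/2-(F-f)/2.
\]
As $F=2(n+g-2)$ and $\kappa\leq b/3$, it follows that
\begin{equation}\label{eq:exponent}
\sum g_i+m-\kappa\leq g+v-f/2-b/6.
\end{equation}

We recover $T$ from the following data.
\begin{enumerate}
\item The boundary circles, as closed trails in the boundary of $J$. They are given by a pairing of the boundary edges at each vertex, so there are at most $(2\Delta)^{2b}$ choices. We order the trails, and give each of them an initial oriented edge, by a fixed rule.
\item The $\kappa$ trails which come first in their piece. There are at most $2^b$ choices.
\item The closures of the pieces, each rooted at the initial edge of its first trail, on the side of the cone. They have $V=n-v+b+m$ vertices in total. There are at most $2^{g+2\kappa}$ choices for their topological types, and at most $\binom V\kappa\leq e^{\eta V/2}(2/\eta)^\kappa$ choices for their numbers of vertices. Given these, Proposition~\ref{prop:count} leaves at most $(\la e^{\eta/2})^V(C'n)^{\sum g_i}$ choices, where $C'$ depends on $\eta$.
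\item For each of the other $m-\kappa$ trails, the flag of a closure which corresponds to its initial edge, on the side of the cone. The closures have at most $6(F+b)\leq60n$ flags, so there are at most $(60n)^{m-\kappa}$ choices.
\item The labels of the interior vertices. There are $(n-v)!$ choices.
\end{enumerate}
Multiplying these bounds and using~\eqref{eq:exponent} proves the lemma.
\end{proof}

\section{A random triangulation of a given surface}\label{sec:model}

We now build triangulations from schemes. The schemes are made of squares, because these are easy to subdivide.

\subsection{Tilings, frames and blocks}

\begin{Def}
A \emph{tiling} of $\mS$ is a map obtained by gluing $q$ squares side to side, with no two sides of the same square glued together. It is \emph{$h$-expanding} if every set $U$ of at most $hq$ squares has at least $h|U|$ sides glued to squares outside $U$.
\end{Def}

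\begin{lemma}\label{lem:tilings}
There are absolute constants $h\in(0,1)$ and $C_0\geq 4$ such that every surface of Euler genus $g$ has a family $\mQ$ of at least $g^gC_0^{-g-1}$ pairwise non-isomorphic $h$-expanding tilings. They all have the same number $q\leq C_0(g+1)$ of squares, and their vertices have degree at most $C_0$.
\end{lemma}

We postpone the proof to the Appendix. In this section $K$ is a large integer, $\theta>0$ is small in terms of $K$, and $n$ is large. The surface $\mS$ has Euler genus $g\leq\theta n$. No constant will depend on $\mS$ or on $n$.

Take a tiling in $\mQ$ and an integer $L\geq4$. Divide each square into an $L\times L$ grid of cells, and divide each cell into four triangles by adding its centre. No square is glued to itself, so the result is a triangulation of $\mS$. We call it a \emph{frame}. It has $B=4qL^2$ triangles and $B/2+2-g$ vertices, and its degrees are at most $2C_0$.

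We take the largest $L$ for which $(B/2+2-g)+KB\leq n$. Since $q\leq C_0(\theta n+1)$, we can make $L$ as large as we wish in terms of $K$, by taking $\theta$ small and $n$ large. By maximality, the difference between the two sides of the inequality is less than $(4K+2)q(2L+1)$, which is at most $B$ when $L\geq4K+2$. So we can assign a size $K$ or $K+1$ to each triangle of the frame in such a way that inserting blocks of these sizes gives exactly $n$ vertices. We fix such an assignment for each frame, and note that
\begin{equation}\label{eq:B}
\frac n{K+2}\leq B\leq\frac nK.
\end{equation}

Let $\rT$ be the spanning triangulation of $\mS$ obtained in three steps. Choose a tiling uniformly in $\mQ$. Insert independent uniform blocks of the prescribed sizes in the triangles of its frame. Label the vertices by a uniform bijection with $[n]$. We denote the law of $\rT$ by $\mu$. Each vertex of $\rT$ lies in at most $\Delta=2C_0(2K+3)$ triangles.

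Our first estimate shows that little entropy is lost by this construction.

\begin{lemma}\label{lem:atoms}
Let $\eta>0$. If $K$ is large enough, $\theta$ is then small enough and $n$ is large enough, every $T$ satisfies
\[
\mu(T)\leq\frac{e^{\eta n}}{n!\,\la^n\,n^g}.
\]
\end{lemma}

\begin{proof}
Each outcome of the three steps has probability at most $(|\mQ|\,a_K^B\,n!)^{-1}$. To recover an outcome from $T$, first specify the frame vertices, of which there are at most $B$. The frame is the map that they induce. Next specify the vertices of the tiling and the frame edges which lie on sides of squares. This identifies the element of $\mQ$. The image of one flag of its frame then determines the blocks and the labelling.

By~\eqref{eq:B}, at most $(eK)^{n/K}\,8^{n/K}\,6n$ outcomes give $T$. Moreover $a_K^B\geq a_K^{n/(K+2)}$, and $|\mQ|\geq n^g\,\theta^{\theta n}C_0^{-\theta n-1}$ when $\theta\leq1/e$. The lemma follows because $a_K^{1/(K+2)}\to\la$.
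\end{proof}

\subsection{Small subcomplexes}
Consider an outcome $T$ of the construction and a set $J\subseteq T$. A block is \emph{full} if all its triangles are in $J$, and \emph{partial} if some but not all of them are. A partial block has a boundary edge of $J$ in its interior. Hence there are at most $b$ partial blocks.

We set $\delta=h/2000$. It will matter that $\delta$ does not depend on $K$.

\begin{lemma}\label{lem:iso}
Suppose that $L$ exceeds a suitable absolute constant. There is $C=C(K)$ such that every $J\subseteq T$ with $v\leq\delta n$ satisfies
\[
\rho\leq b/12\qquad\text{and}\qquad f\leq Cb^2.
\]
\end{lemma}

\begin{proof}
$\bullet$ We first choose a graph which cuts $\mS$ into discs and mostly avoids $J$. Let $u\leq v/K$ be the number of full blocks, and let $w$ be the number of frame vertices in $J$. Each of these vertices is a corner of a full or partial block. So~\eqref{eq:B} gives
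\[
w\leq3(u+b)\leq36\,\delta qL^2+3b.
\]

The grid of a square $Q$ has rows and columns numbered $0,\ldots,L$, which are formed by edges of $T$. For $1\leq i<L/2$, let $G_i^Q$ be the union of the rows and columns numbered $i$ and $L-i$, and let $G_i=\bigcup_QG_i^Q$. Each graph $G_i^Q$ is connected, and it meets $G_i^{Q'}$ whenever $Q$ and $Q'$ share a side.

A connected subgraph of $T$ with no boundary vertex is either contained in $J$ or disjoint from $J$. For a given $i$, call $Q$ \emph{mixed} if $G_i^Q$ contains a boundary vertex. Otherwise call it \emph{covered} or \emph{free}, according to whether $G_i^Q$ is contained in $J$ or disjoint from it.

There are at least $L/4$ values of $i$. A vertex belongs to $G_i^Q$ for at most two pairs $(i,Q)$, and each $G_i^Q$ has at least $L$ vertices. On average over $i$, there are thus at most $8b/L$ mixed squares and at most $8w/L^2$ covered squares. Fix $i$ for which their numbers $s_1$ and $s_2$ satisfy
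\[
s_1\leq\frac{24b}L,\qquad s_2\leq\frac{24w}{L^2}\leq\frac{hq}2+\frac{72b}{L^2}.
\]
A covered square shares no side with a free one. If $s_2\leq hq$, then expansion gives $hs_2\leq4s_1$. If $s_2>hq$, then the last inequality gives $s_2\leq144b/L^2$. In both cases the number $s=s_1+s_2$ of non-free squares satisfies
\begin{equation}\label{eq:nonfree}
s\leq C_1b/L
\end{equation}
for an absolute constant $C_1$.

\smallskip\noindent
$\bullet$ We now bound $\rho$. The faces of $G_i$ are discs, one for each square, edge and vertex of the tiling. Hence the cycles of $G_i$ span $H_1(\mS)$. View $G_i$ as a 4-regular graph with four vertices in each square. Delete the at most $12s$ edges which have an endpoint in a non-free square. What remains is disjoint from $J$, apart from isolated vertices, and its cycles span a subspace of $H_1(\mS)$ of codimension at most $12s$. The image of $H_1(J)$ is orthogonal to this subspace. So $\rho\leq12s$, which is at most $b/12$ when $L\geq144C_1$.

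\smallskip\noindent
$\bullet$ We finally bound $f$. Let $b_Q$ be the number of points of the grid of $Q$ which are boundary vertices, so that $\sum_Qb_Q\leq C_0b$. If $Q$ is free, then each of its rows and columns meets $G_i^Q$, and so is not contained in $J$. Therefore, if a grid point of $Q$ lies in $J$, both its row and its column contain a boundary vertex. There are at most $b_Q^2$ such points.

It follows that $J$ contains at most $C_0^2b^2+(L+1)^2s$ grid points. Since $s$ is an integer, \eqref{eq:nonfree} gives $(L+1)^2s\leq4(Ls)^2\leq4C_1^2b^2$. Each full block has a grid point as a corner, and the frame has bounded degrees, so $u=O(b^2)$. We conclude by $f\leq(2K+3)(u+b)$.
\end{proof}

The next lemma shows that a prescribed subcomplex pays for the shape of its blocks as well as for its labels.

\begin{lemma}\label{lem:local}
Let $\eta\in(0,1)$ and let $K$ be large enough. There is $C=C(K)$ such that every set $J$ of triples of $[n]$ with $b>0$ satisfies
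\[
\PP[J\subseteq\rT]\leq C^b\,n^c\left(\frac{e^{1+\eta}}{\la n}\right)^v.
\]
\end{lemma}

\begin{proof}
We condition on the tiling. An \emph{embedding} is an injection from the vertices of $J$ to those of the unlabelled triangulation which sends triples of $J$ to triangles. If $N$ is the number of embeddings, then the probability to be bounded is $\EE[N]/(n)_v$.

The \emph{pattern} of an embedding records three things: the frame triangle in which each triple lands, the image of each vertex which is sent to a frame vertex, and the set of full blocks. Consider a pattern which meets $z$ blocks. Then $z\geq v/(K+4)$, and at least $z-b$ blocks are full. The pattern prescribes each full block and the embedding into it. So it is realised with probability at most $a_K^{b-z}$, and by at most $((K+1)!)^b$ embeddings.

We now count the patterns which meet $z$ blocks. If there is one, then $J$ has at most $3(K+2)z$ edges, and at most $3z$ of them are sent to frame edges. These can be chosen in at most $(e(K+2))^{3z}$ ways. Group the triples of $J$ into \emph{patches}, which are the classes connected through the other edges. Each patch lands in a single block, and a full block receives a single patch. So there are at most $z+(2K+3)b$ patches, each with at most $K+4$ vertices.

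Order the patches so that all but $c$ of them share a vertex with an earlier one. The frame triangle of each of these $c$ patches can be chosen in at most $n$ ways. For any other patch there are at most $6C_0$ choices, because its frame triangle meets that of the earlier patch. For each patch we then decide whether its block is full and which of its vertices, if any, goes to each corner. This gives at most $2(K+5)^3$ choices.

Hence there are at most $n^c(C_2K^6)^zC^b$ patterns, where $C_2$ is absolute and $C=C(K)$. After increasing $C$, we get
\[
\EE[N]\leq C^bn^c\sum_{z\geq v/(K+4)}\left(\frac{C_2K^6}{a_K}\right)^z.
\]
For large $K$ we have $C_2K^6/a_K\leq(e^\eta/\la)^{K+4}\leq1/2$, so the sum is at most $2(e^\eta/\la)^v$. The bound $(n)_v\geq(n/e)^v$ finishes the proof.
\end{proof}

\section{From overlaps to the threshold}\label{sec:threshold}

We now prove the counterpart of Theorem~\ref{thm:below} above $p_c$.

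\begin{thm}\label{thm:above}
For every $\eps>0$ there is $\theta>0$ such that the following holds for every $A>0$. If $p\geq(1+\eps)p_c$, then with probability $1-O(n^{-A})$ the complex $Y(n,p)$ contains a spanning triangulation of every surface of Euler genus at most $\theta n$.
\end{thm}

We first show that overlaps of more than a bounded size are negligible in the second moment. We then add a few random triangles to deal with the bounded overlaps. This second step makes the probability of failure small enough for a union bound over all surfaces.

\subsection{The overlap of two random triangulations}

\begin{prop}\label{prop:overlap}
Let $0<\eps\leq1/2$ and $p=(1+\eps)p_c$. One can choose $K$ and $\theta$ so that for every $A>0$ there is $M$ with the following property. If $n$ is large, $\mS$ has Euler genus at most $\theta n$, and $\rT,\rT'$ are independent with law $\mu$, then
\begin{enumerate}
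\item[(i)] $\PP[J\subseteq\rT]\leq p^{|J|}/n$ whenever $1\leq|J|\leq M$,
\item[(ii)] $\EE\big[p^{-|\rT\cap\rT'|}\,\mathbf 1_{|\rT\cap\rT'|>M}\big]\leq n^{-2A}$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\eta=\frac\delta4\log(1+\eps)$. Choose $K$, and then $\theta\leq 1$, so that the results of Section~\ref{sec:model} apply. We shall decrease $\theta$ once more below. The constants $C$ depend only on $\eps$. Note that
\[
np^2=(1+\eps)^2e/\la\in[1/4,1].
\]
Fix $T$ in the support of $\mu$, and give each $J\subseteq T$ the weight $\omega(J)=p^{-f}\,\PP[J\subseteq\rT]$. To prove~(ii), it suffices to bound the total weight of the sets $J\subseteq T$ with $f>M$, uniformly in $T$.

\smallskip\noindent
$\bullet$ \emph{Non-empty sets with $v\leq\delta n$.} Lemmas~\ref{lem:euler} and~\ref{lem:iso} give $f/2-v+2c\leq-b/12$. In particular $f/2\leq v$. By Lemma~\ref{lem:local},
\[
\omega(J)\leq C^b\,n^{f/2-v+c}\,(np^2)^{-f/2}\left(\frac{e^{1+\eta}}\la\right)^v\leq C^b\,n^{-c-b/12}\left(\frac{e^\eta}{(1+\eps)^2}\right)^v.
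\]
Let $\alpha=(1+\eps)^{-1/2}$. For large $n$ we obtain
\begin{equation}\label{eq:small}
\omega(J)\leq\alpha^f\,n^{-c}\,n^{-b/13}.
\end{equation}
This proves~(i) for any fixed $M$, since a set with $\PP[J\subseteq\rT]>0$ is contained in some such $T$.

We claim that
\begin{equation}\label{eq:peierls}
\sum_{J\subseteq T}\alpha^f\,n^{-c}\,n^{-b/26}\leq e^4.
\end{equation}
Keep each triangle of $T$ independently with probability $\alpha$. If $J$ is connected, at most $\Delta b$ other triangles share a vertex with it. So $J$ is a connected component of the kept complex with probability at least $\alpha^f(1-\alpha)^{\Delta b}$, which is at least $\alpha^fn^{-b/26}$ for large $n$. The number of components is at most $F\leq4n$. Hence the connected sets contribute at most 4 to the sum in~\eqref{eq:peierls}. The summand is multiplicative over components, and the claim follows.

By Lemma~\ref{lem:iso}, we can choose $M$ so that $f>M$ and $v\leq\delta n$ imply $b\geq26(2A+1)$. By~\eqref{eq:small} and~\eqref{eq:peierls}, the total weight of these sets is at most $e^4n^{-2A-1}$.

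\smallskip\noindent
$\bullet$ \emph{Sets with $v>\delta n$.} Multiplying the bounds of Lemmas~\ref{lem:completions} and~\ref{lem:atoms} gives
\[
\PP[J\subseteq\rT]\leq e^{2\eta n}\,C^{g+b}\,(e/\la)^v\,n^{-f/2-b/6}.
\]
By Lemma~\ref{lem:euler}, $(np^2)^{-f/2}\leq4^g(np^2)^{-v}$. Therefore
\[
\omega(J)\leq e^{2\eta n}(4C)^g(1+\eps)^{-2\delta n}\,(Cn^{-1/6})^b\leq e^{-5\eta n}\,(Cn^{-1/6})^b,
\]
provided that $\theta$ is small enough for $(4C)^\theta\leq e^\eta$. A subset of $T$ is determined by its boundary edges up to complementation, and $T$ has at most $6n$ edges. So the total weight of these sets is at most
\[
2e^{-5\eta n}\left(1+Cn^{-1/6}\right)^{6n},
\]
which is less than $e^{-\eta n}$ for large $n$. Adding the two contributions proves~(ii).
\end{proof}

\subsection{Planting and sprinkling}
We now prove Theorem~\ref{thm:above}. We keep the notation of Proposition~\ref{prop:overlap} and fix a surface $\mS$ of Euler genus at most $\theta n$.

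Let $W$ be a copy of $Y(n,p)$ independent of $\rT$. For a set $Y$ of triples, define
\[
Z(Y)=p^{-F}\sum_{T'\subseteq Y}\mu(T').
\]
Conditioning on $\rT$ shows that $\PP[W\cup\rT=Y]=Z(Y)\,\PP[W=Y]$. Hence $Z(W\cup\rT)\leq n^{-A}$ with probability at most $n^{-A}$.

Let $Z^*$ be the part of the sum $Z(W\cup\rT)$ coming from the triangulations $T'$ with $|T'\cap\rT|>M$. Given $\rT$, a triangulation $T'$ lies in $W\cup\rT$ with probability $p^{F-|T'\cap\rT|}$. So~(ii) says that $\EE[Z^*]\leq n^{-2A}$, and $Z^*\geq n^{-A}$ with probability at most $n^{-A}$.

With probability at least $1-2n^{-A}$, we therefore have $Z(W\cup\rT)>Z^*$. This implies the following event $\mathcal E$: there is a set $I\subseteq\rT$ with $|I|\leq M$ such that $W\cup I$ contains a spanning triangulation of $\mS$. Call $W$ \emph{good} if $\PP[\mathcal E\mid W]\geq1/2$. By Markov's inequality, $W$ is good with probability at least $1-4n^{-A}$.

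Fix a good $W$. Choose $I$ by a deterministic rule whenever $\mathcal E$ holds, and let $\nu$ be its law conditional on $\mathcal E$. Since $I\subseteq\rT$, property~(i) gives
\[
\nu\{I:J\subseteq I\}\leq2p^{|J|}/n\qquad\text{for }1\leq|J|\leq M.
\]
Let $r=\lceil\log^2n\rceil$ and $p'=\eps p/r$. For an independent copy $W'$ of $Y(n,p')$, put $X=\sum_{I\subseteq W'}\nu(I)\,(p')^{-|I|}$. Then $\EE[X]=1$, and for large $n$,
\[
\EE[X^2]=\sum_{I,I'}\nu(I)\nu(I')\,(p')^{-|I\cap I'|}\leq1+\frac{2^{M+1}(r/\eps)^M}n\leq2.
\]
By the Cauchy--Schwarz inequality, $X>0$ with probability at least $1/2$. In that case $W\cup W'$ contains a spanning triangulation of $\mS$.

Now add to $W$ a total of $r$ independent copies of $W'$. The union is a Linial--Meshulam complex of density at most $(1+\eps)p\leq(1+3\eps)p_c$. It has no spanning triangulation of $\mS$ with probability at most $4n^{-A}+2^{-r}$. This bound is uniform in $\mS$, and there are at most $2n+1$ surfaces to consider. Since $\eps$ and $A$ are arbitrary and $\theta$ does not depend on $A$, Theorem~\ref{thm:above} follows by monotonicity. \qed

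\appendix
\section{Expanding tilings}

We prove Lemma~\ref{lem:tilings}. Every surface has a tiling, obtained by dividing each triangle of a triangulation into three quadrilaterals. A tiling with $q$ squares is trivially $h$-expanding for $h<1/q$. This settles any finite set of surfaces, so we may assume that $g$ is large. Write $g=2m+j$, where $j=0$ if $\mS$ is orientable and $j\in\{1,2\}$ otherwise.

\medskip\noindent\textbf{Construction.}
Take a row of $8m$ squares. The $N=4m$ squares in even position are called \emph{sites}. Given a perfect matching of the sites, add one square for each pair. Glue two opposite sides of it to the top sides of the two sites, so that the resulting surface is orientable.

We use the following classical count~\cite{WL,HZ}: among the $(4m-1)!!$ ways of attaching $2m$ untwisted bands to a disc at $4m$ given places, a proportion $1/(2m+1)$ give a surface with a single boundary circle. For such a matching our surface has Euler genus $2m$, and its boundary has length $16m+2$. We close it with a second row of $8m$ squares, which has the same perimeter.

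If $j>0$, we also replace one square of the second row by a fixed tiling of the non-orientable surface of Euler genus $j$, from which a square with four distinct corners has been removed. We obtain a tiling of $\mS$ with bounded degrees and $q=18m+O(1)$ squares, where $q$ does not depend on the matching.

\medskip\noindent\textbf{Expansion of the matching.}
We use the usual union bound for random regular graphs, as in~\cite{Bo}. For a set $R$ of sites, let $\partial R$ be the number of consecutive pairs, plus the number of matched pairs, which have exactly one site in $R$. We claim that for a large constant $H$, all but a proportion $O(N^{-2})$ of the matchings satisfy
\begin{equation}\label{eq:matching}
\partial R\geq|R|/H\qquad\text{whenever }|R|\leq N/2.
\end{equation}

A set of size $a$ which violates this has $a>H$, because $\partial R\geq1$. Put $x=a/N\leq 1/2$. At most $2(eH/x)^{a/H}$ sets separate at most $a/H$ consecutive pairs. For each of them, the sites matched outside the set can be chosen in at most $(eH)^{a/H}$ ways. The other sites of the set are matched among themselves with probability at most $x^{(a-a/H)/2}$. For large $H$, the product of these three quantities is at most $2x^{a/4}$. This is at most $2N^{-a/8}$ for $a\leq\sqrt N$, and at most $2\cdot2^{-a/4}$ in general. Summing over $a>H\geq16$ proves the claim.

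Consequently, for large $m$, at least $(4m-1)!!/(4m+2)$ matchings give a tiling and satisfy~\eqref{eq:matching}.

\medskip\noindent\textbf{Expansion of the tiling.}
Consider one of these tilings, and a set $U$ of at most $N/2$ squares with $d$ sides glued to squares outside $U$. Let $R$ be the set of sites in $U$. Consecutive sites and matched sites are joined in the dual graph by edge-disjoint paths of length~2. Hence $\partial R\leq d$, and $|R|\leq Hd$.

Every square is at bounded distance from a site in the dual graph, whose degrees are~4. So every square of $U$ is at bounded distance from a site in $R$ or from one of the $d$ sides. Thus $|U|=O(|R|+d)=O(d)$. As $q=O(N)$, the tiling is $h$-expanding for an absolute constant $h>0$.

\medskip\noindent\textbf{Number of tilings.}
From the tiling and a flag in its first square, we recover the first row by crossing opposite sides of successive squares, and then we read off the matching. Each isomorphism class therefore comes from at most $8q$ matchings. Since $(4m-1)!!\geq(2m/e)^{2m}$ and $2m\geq g-2$, there are at least $g^gC_0^{-g-1}$ classes for a suitable absolute constant $C_0$. \qed

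\end{document}
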